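# Online bin packing with cardinality constraints: the exact second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_k$ be the optimal asymptotic competitive ratio for online bin packing with at most $k$ items per bin. Balogh, Békési, Dósa, Epstein and Levin proved that $\sup_k R_k=2$. We prove that $R_k=2-(2\sqrt2-2+o(1))/k$, by a new lower bound and a matching algorithm. We also prove that $R_k<2$ for every $k$.

## 1. Introduction

Items with sizes in $(0,1]$ arrive one at a time. Each must be put irrevocably into a bin, and a bin holds at most $k$ items of total size at most 1. Let $R_k$ be the infimum of the asymptotic competitive ratios of deterministic online algorithms.

**Known results.** Babel, Chen, Kellerer and Kotov [1] proved $R_k\le2$ for all $k$; see also [5]. Ratios below 2 are known for $k=2$ [1] and for $3\le k\le6$ (Epstein [6]). To our knowledge, 2 has remained the best upper bound for every $k\ge7$.

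Balogh et al. [2] proved $R_k\ge2-2/k+O(k^{-2})$, which gives their main theorem, $\sup_kR_k=2$. Their 2026 paper [4] improves the bounds for $k=3$ and the lower bounds for other small $k$. We have seen only the abstract of [4], and we claim no lower-bound records for small $k$.

**New results.** Put
$$c=2\sqrt2-2\approx0.828,\qquad \beta=1-c=3-2\sqrt2 .$$

**Theorem 1.** As $k\to\infty$,
$$2-\frac ck-O(k^{-4/3})\;\le\;R_k\;\le\;2-\frac ck+O\Big(\frac1{k\log k}\Big).$$

**Theorem 2.** $R_k<2$ for every $k\ge2$.

The bounds of [1, 2] place $k(2-R_k)$ between 0 and 2. Theorem 1 improves both sides and determines the limit. Theorem 2, which is new for $k\ge7$, shows that the supremum found in [2] is never attained.

**Ideas used from earlier work.** Adaptive item sizes are taken from [2], which builds on [1, 7]. Continuation C in Section 2 is in the spirit of the known-optimum construction of [3]. Keeping bins with $k-1$ items for a later big item comes from [1, 5]. Size classes and weight functions are classical [8].

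Section 2 proves the lower bound. Section 3 sets up an algorithmic framework. Section 4 uses it to prove Theorem 2, and Section 5 uses it to prove the upper bound of Theorem 1.

## 2. The lower bound

We use the following device from [2]. Given $n$, $K\ge2$ and $\varepsilon>0$, an adversary can generate $n$ numbers in $(0,\varepsilon)$ and label each one *high* or *low* after seeing the algorithm's response to it. At the end there is a threshold $t<\varepsilon$ such that high numbers exceed $t$ and low numbers are below $t/K$. Moreover, $t$ has a positive lower bound depending only on $n,K,\varepsilon$.

To do this, start with an interval $[u,v]$ of length $2^{n+2}$ with $K^{-u}<\varepsilon$. Present $K^{-x}$, where $x$ is the midpoint. Set $u=x$ if the number is labelled high, and $v=x$ otherwise. At the end take $t=K^{-u-1}$.

Let $k$ be large, and suppose an algorithm has asymptotic ratio less than $2-d/k$, where $d\ge0$. For large $N$, every input with at least $kN$ items then satisfies
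$$2\,\mathrm{OPT}-\mathrm{ALG}\ge dN/k. \tag{1}$$
We show that $d\le c+O(k^{-1/3})$. Implied constants are absolute, and $N$ is large enough to absorb rounding errors.

**Phase 1.** Present $kN$ *tiny* items using the device, with $K=k$ and with $\varepsilon$ sufficiently small in terms of $k$ and $N$. An item is high if it opens a bin.

Call the $Z$ bins opened in this phase *old*. Write their total number of empty places as $(1+z)N$, so that $Z=N+(1+z)N/k$. Put $H=\lceil(kN-Z)/(k-1)\rceil$. Then
$$H-Z=-\frac{(1+z)N}{k-1}+O(1).$$

**Continuation A.** Present $H$ items of size $1-t$. Every old bin contains a high item, so $\mathrm{ALG}=Z+H$. Offline, each new item can take $k-1$ low items, so $\mathrm{OPT}\le H+\lceil Z/k\rceil$. By (1),
$$d\le2-(1+z)(1-2/k)+O(1/k).$$
Hence $z=O(1)$ and
$$d\le1-z+O(1/k). \tag{2}$$

**Phase 2** (instead of A). Let
$$j=\lfloor(1-1/\sqrt2)k\rfloor,\qquad M=\lceil Z/(k-j)\rceil=(\sqrt2+O(1/k))N/k.$$
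Present $jM$ items of size $1/(j+\frac12)$. Suppose that $xN$ of them go into old bins, so $x\le 1+z=O(1)$. The others occupy at least $M-xN/j$ new bins. Phase 2 is followed by B or by C.

**Continuation B.** Present $H$ items of size $1-t$. Again each needs a new bin. Offline, the high items and the Phase 2 items fit together into $M$ bins, so $\mathrm{OPT}\le H+M$. By (1), $dN/k\le H-Z+M+xN/j$, that is,
$$d\le\sqrt2-1-z+(2+\sqrt2)x+O(1/k). \tag{3}$$

**Continuation C.** Let $q=\lceil k^{1/3}\rceil$ and $P=\lceil kN/(k-q)\rceil$. Present $(q-1)P$ *plus* items of sizes $1/q+a_i$, where the numbers $a_i<q^{-2}$ come from the device with $K=q^2$. A plus item is high if it is the first plus item in a bin that is not old.

Let $h$ be the number of high plus items, and let $t'$ be the threshold. Now present $P-\lceil h/(q-1)\rceil$ *minus* items of size $(1-t')/q$.

Offline, put the plus items into $P$ bins, $q-1$ per bin, with the high ones in $\lceil h/(q-1)\rceil$ of these bins. Add a minus item to each of the other bins. Every bin has room at least $t'/q^2$ left, so it can also take $k-q$ tiny items, by the choice of $\varepsilon$. Thus $\mathrm{OPT}\le P+M$.

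By (1), the number $W$ of the algorithm's bins that are not old satisfies
$$h\le W\le2(P+M)-Z\le(1+O(q/k))N.$$
Such a bin holds at most $q$ plus and minus items. If it holds a plus item, then it holds a high one, and therefore at most $q-1$ plus and minus items. So at most $P/q$ of these bins hold $q$ such items.

The old bins had $(1+z-x)N$ empty places after Phase 2. Counting plus and minus items gives
$$qP-\lceil h/(q-1)\rceil\le(1+z-x)N+(q-1)W+P/q.$$
It follows that
$$x\le z+O(1/q+q^2/k)=z+O(k^{-1/3}).$$

Substitute this into (3), and then use (2):
$$d\le\sqrt2-1+(1+\sqrt2)(1-d)+O(k^{-1/3}).$$
Hence $d\le 2\sqrt2/(2+\sqrt2)+O(k^{-1/3})=c+O(k^{-1/3})$. This proves the lower bound of Theorem 1. ∎

## 3. A framework for the algorithms

Let $k\ge7$, and fix parameters $0<\delta\le k^{-3}$ and $0<\lambda\le1/16$. A quantity is *bounded* if it has a bound independent of the input. The *level* of a bin is the total size of its items.

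### Classes, jobs and pioneers

An item is *large* if its size exceeds $1/2$. Its *gap* is 1 minus its size.

Round every other size up to the nearest number $\frac12(1+\delta)^{-i}$, with $i\ge0$ an integer. Items of equal rounded size form a *class*. From now on, "size" means rounded size. An item of size $s$ is

- *small* if $s\le0.6/k$;
- *balanced* if $0.6/k<s\le1/k$;
- *medium* if $1/k<s\le1/2$.

A *job* reserves places in bins for at most $J$ items of one class, where $J$ is bounded. The item that starts the job takes one place, and later items of its class take the others. We regard a place as occupied from the moment it is reserved.

In each class of size at most $\delta/k$, the first $T=\lceil kJ/\delta\rceil$ items are *pioneers*. Pioneers never start jobs. Any $k$ pioneers have total size at most $\delta$. Since each class has at most $T$ pioneers, they are sparse:

> (Sparsity) The number of pioneers with size in $(G/(3k),2G]$ is bounded, uniformly in $G\ge0$.

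At the end, fill the unused reserved places with dummy items. Each class has at most one unfinished job. Apart from boundedly many classes, only classes with more than $T$ items have jobs, and there are at most $k\,\mathrm{OPT}/T$ of those. So the optimum $N$ of the padded input, with unrounded sizes, satisfies
$$N\le(1+\delta)\mathrm{OPT}+\text{a bounded term}. \tag{4}$$

We analyse the padded input and fix an optimal packing of it. In rounded sizes, an optimal bin has level at most $1+\delta$. The items that share an optimal bin with a large item of gap $G$ have total size at most $(1+\delta)G$.

### Packing rules

Certain bins holding $k-1$ or $k-2$ small items are declared *free*. These are either *pioneer bins*, filled with pioneers, or *class bins*, created by a job.

A *socket* is a large item, one medium item (a *single*), or two medium items of one class (a *double*). To *place* a socket, put it into a free bin in which it fits; that bin stops being free. If there is no such bin, use a new bin.

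A bin containing a socket is a *host*. Its *gap* is 1 minus the total size of its non-small items. A host is *open* if it has fewer than $k-1$ items, and *closed* otherwise. In particular, a host made from a free bin is closed. A small item of size $s$ is *eligible* for an open host of gap $G$ if $(k-2)s\le G$.

A large item is placed as a socket. Every other item follows the first applicable rule:

1. If its class has an unused reserved place, take it.
2. If it is small and eligible for an open host, go to the oldest such host.
3. If it is a pioneer, go to the bin currently being filled with pioneers.
4. Start a job.

Rule 2 is feasible because a host receives at most $k-2$ items through it. A job for a balanced class always creates one *balanced bin* with $k$ items. The other jobs are specified in Sections 4 and 5. In both algorithms, only boundedly many bins of Rule 3 await completion at any time.

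**Lemma 3.** Suppose a host with a socket and gap $G$ is open at the end.

(i) Every free class bin has level greater than $G$.

(ii) If the socket is one item, then all but boundedly many free bins with $k-1$ pioneers contain an item of size greater than $2G$.

*Proof.* (i) If the class bin is older than the host, the socket did not fit into it. The obstacle was size, because doubles will be used only when all class bins have $k-2$ items. If the class bin is younger, the item that started its job was not eligible for the host, so $(k-2)s>G$.

(ii) A bin that was free when the socket was placed has level greater than $G$. A bin started later contains only items that were not eligible for the host. In both cases it contains an item larger than $G/(3k)$. Only boundedly many bins fall under neither case. Now apply sparsity. ∎

### Surplus

Let $A$ be the number of bins used, and put $\Delta=2N-A$. For a set $\mathcal B$ of bins define
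$$X(\mathcal B)=\frac{\#\text{items}}k-\frac{|\mathcal B|}2,\qquad
Y(\mathcal B)=(1-\lambda)(\text{total size})+\lambda\,\#\text{large items}-\frac{|\mathcal B|}2 .$$
The optimal packing shows that
$$X(\text{all})\le\Delta/2,\qquad Y(\text{all})\le\Delta/2+\delta N. \tag{5}$$

Consider the hosts that are open at the end and whose socket is one item. Let $g$ be their largest gap, capped at $1/2$; put $g=0$ if there are none. Define
$$\theta=1-2(1-\lambda)g\in[\lambda,1],\qquad S=Y+\theta X.$$
We call $S$ the *surplus*. If the host of some single is open, then $g=1/2$ and $\theta=\lambda$. Direct substitution gives the following.

**Lemma 4.**

(a) An open host with a large item and $t$ items in total has $S\ge\theta t/k$.

(b) A closed host with a large item, or a balanced bin, has $X\ge0$ and $S\ge\lambda/2$.

(c) A bin of level $\ell$ consisting of $k-f$ small items has $S=(1-\lambda)(\ell-g)-\theta f/k$.

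## 4. Proof of Theorem 2

By [1, 6] we may assume $k\ge7$. Let $\lambda=1/(36k)$ and $\delta=r^{-3}$, where the integer $r$ is sufficiently large in terms of $k$. Complete the framework as follows.

- Pioneers are packed $k-1$ per bin. Each such bin becomes free when it is complete.
- A small job creates $r$ free bins with $k-1$ items and one free *short* bin with $k-2$ items.
- A medium job of size $s$, with $j=\lfloor1/s\rfloor\ge2$, creates $k+1$ bins with $j$ items each and places $k$ singles.

In this section, implied constants depend on $k$ but not on $r$. Suppose that $\Delta\le N/r^2$, and that $N$ is so large that all bounded terms are below $N/r^3$. We derive a contradiction.

Call a bin *lone* if it contains a large item and nothing else, and call that item lone too. At the end, let there be $H$ lone bins, $F$ free bins and $D$ other bins, ignoring the incomplete pioneer bin. Let $U$ be the number of free short bins.

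Use the modified surplus $S^*=S+\frac{2\theta}{k-2}X$. By (5), $S^*(\text{all})\le O(N/r^2)$. Lemmas 3 and 4 give the following bounds.

- An open host with a large item and $t$ items has $S^*\ge\theta(t-1)/k$.
- A closed host with a large item, or a balanced bin, has $S^*\ge\lambda/2$.
- With boundedly many exceptions, a free bin has $S^*\ge0$ if it is not short, and $S^*\ge-1$ if it is short.

The $2k+1$ bins of a medium job have total size at least $k+1-\frac1{j+1}\ge k+\frac23$. So they have $Y\ge\frac16-\lambda(k+1)$. If all hosts of the job are closed, then $X\ge0$. Otherwise $\theta=\lambda$. In both cases
$$S^*\ge\tfrac16-3\lambda(k+1)\ge\lambda(2k+1).$$

Thus the bins counted by $D$ have average modified surplus at least $\lambda/k$, and
$$D=O(U+N/r^2). \tag{6}$$

There are $O(N/r)$ small jobs, so $U$ and $D$ are $O(N/r)$. We now have
$$H+F\ge2N-O(N/r),\qquad H\le N,\qquad H+(k-1)F-U\le kN.$$
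Hence both $H$ and $F$ are $N\pm O(N/r)$.

Let $g_0$ be the largest gap of a lone bin. A small item of size greater than $2g_0$ cannot share an optimal bin with a lone item. So there are at most $k(N-H)=O(N/r)$ such items. By Lemma 3(ii), there are $O(N/r)$ free pioneer bins.

Lone items and items of free class bins therefore number at least $kN-O(N/r)$. So all but $O(N/r)$ optimal bins are *typical*: they consist of one lone item and $k-1$ items from free class bins.

By Lemma 3(i), every item of a free class bin has size greater than $g_0/(k-1)$. Each small item in a typical bin therefore has size at most
$$(1+\delta)g_0-\frac{k-2}{k-1}\,g_0\le\frac{g_0}{k-2}.$$
By Lemma 3(i) again, a job with an item in a typical bin has a short bin that is no longer free. This has two consequences.

First, there are $\Omega(N/r)$ such jobs, so $D=\Omega(N/r)$.

Second, consider a job whose short bin is free. Each of its $r+1$ bins is either counted in $D$ or has all its items in atypical optimal bins. Hence $(r+1)U=O(N/r)$, and (6) gives $D=O(N/r^2)$.

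For large $r$ these two estimates contradict each other. So $A\le(2-r^{-2})N$ for all large $N$. By (4),
$$R_k\le(2-r^{-2})(1+r^{-3})<2. \qquad\blacksquare$$

## 5. The upper bound of Theorem 1

Section 2 suggests leaving $1+\beta$ empty places per bin of pioneers, on average. One place is kept for sockets. The other $\beta$ places are collected in special bins, called sponges, which take medium items such as those of Phase 2.

From now on $k$ is sufficiently large and implied constants are absolute. Set
$$Q=\Big\lfloor\frac{\log_2k}{100}\Big\rfloor,\quad \delta=k^{-3},\quad \lambda=k^{-0.6},\quad m=\lceil k^{0.7}\rceil,$$
$$L=8Q,\quad B=Q2^Lm\le k^{0.8},\quad \tau=\lceil\beta k/2\rceil .$$

### 5.1 The algorithm

**Pioneers.** Rule 3 fills one *block* at a time. A block consists of

- $(Q-1)k$ pioneer bins of *type 1*, with $k-1$ pioneers each;
- $k$ pioneer bins of *type 2*, with $k-2$ pioneers each;
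- $2Q$ *sponges*, with $k-\tau$ pioneers each.

When the block is complete, its bins of types 1 and 2 become free, and its set of sponges becomes *available*.

**Choice of free bin.** A one-item socket first tries the free bins of type 1. It tries those of type 2 only if no bin of type 1 is free at all. It then tries the free class bins. A double tries type 2 and then the class bins.

**Small jobs.** A job of size $s$ creates $B$ free class bins with $k-2$ items each. For $i=1,\dots,L$, it also creates $2^{L-i}$ *absorbers*, each a set of $m_i=2^im$ items that are kept together. Each absorber has a *companion*, which is a new bin with $k$ items of the class. So a job has fewer than $B/m$ absorbers, and they contain $L2^Lm=8B$ items in total.

An absorber is *compatible* with a large item of gap $G$ if
$$3m_is\le G<ks.$$
A host is *poor* if it has a large item, no absorber, and at most $k/4$ items. Absorbers are handled as follows.

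- A new absorber joins a poor host with a compatible large item, if there is one. Otherwise it *waits* in a new bin.
- A large item that is not placed in a free bin joins a compatible waiting absorber, if there is one. Otherwise it opens a new bin.
- For a host with an absorber, eligibility means $(k-2)s'\le G/3$, where $s'$ is the size of the arriving item.

This is feasible. The absorber, the small items received before it, and those received after it each have total size at most $G/3$. Also $k/4+m_L<k-1$.

**Medium jobs.** For size $s$, let $j=\lfloor(1-\delta)/s\rfloor$, so $1\le j<k$. There are three kinds of job.

- A *spill job* is used whenever a sponge set is available. It puts $\min(j,\tau)$ items into each of the $2Q$ sponges of one such set, which stops being available. It also creates $y$ new bins with $j$ items each. If $j\le\tau$, then $y=0$. Otherwise, with $\rho=j/k$,
$$y=\max\{0,\lceil Q(\rho-\beta-\beta\rho)/\rho^2\rceil\}=O(Q).$$
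- A *regular job* is used if no sponge set is available and $j\ge2$. It creates $2Q+1$ *thin* bins with $j$ items each, which also count as hosts. It then places two *rows* of sockets. A row is one double followed by $Q-1$ singles.
- A *half job* is used if no sponge set is available and $j=1$. It creates one bin with two items, which is not a host, and places $Q$ singles.

Hosts with absorbers are excluded from the definition of $g$ and from Lemmas 3(i) and 4(a). With this convention, Lemmas 3 and 4 hold with the same proofs.

### 5.2 Structure of the final packing

**Lemma 5.** The following hold at the end.

(i) If some pioneer bin is free, every open host with a socket has gap less than $3\delta$.

(ii) If some sponge set is available, every thin bin is closed.

(iii) If the double of a row of size $s$ has an open host, every closed host of a single in that row has level greater than $1-s$.

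*Proof.* Let $u_1,u_2$ count the free bins of types 1 and 2. Except in the middle of a row, $u_1\le(Q-1)u_2$. Indeed, new blocks and one-item sockets preserve this inequality. A row either ends with $u_1=0$, or lowers $u_1$ by $Q-1$ and $u_2$ by at most 1.

Consequently, a socket of total size at most $1-\delta$ goes into a pioneer bin whenever one is free.

(i) Suppose an open host with a socket has gap at least $3\delta$. No pioneer bin was free when its socket was placed. All later pioneers were eligible for this host, so no block was completed later.

(ii) Every pioneer is eligible for every open thin bin. So no thin bin was open when the block of the available set was completed. All later medium jobs were spill jobs.

(iii) When the double was placed, no pioneer bin was free, and all free class bins had level greater than $1-2s$. This settles the singles placed in free bins. Any other closed host of a single in the row received $k-2$ items by Rule 2. None of them was eligible for the older host of the double, so their total size exceeds $1-2s$. ∎

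### 5.3 Surplus of groups of bins

**Lemma 6.** The bins of a regular or half job have average surplus at least $\lambda$. A half job whose hosts are all closed has $S\ge\theta Q/3$.

*Proof.* A half job has $Q+1$ bins and total size at least $(Q+2)(1-\delta)/2$. So $Y\ge\frac12-O(Q\lambda)$. If one of its hosts is open, then $\theta=\lambda$ and $S\ge\frac12-O(Q\lambda)$. Otherwise $X\ge Q/3$. Both claims follow for half jobs.

A regular job has $4Q+1$ bins and $(2Q+1)(j+1)+1$ medium items. Since $(j+1)s>1-\delta$, we have $js\ge\frac12$ and
$$Y\ge\tfrac12+s-O(Q\lambda).$$
There are three cases.

*Some single has an open host.* Then $\theta=\lambda$ and $S\ge\frac12-O(Q\lambda)$.

*All its sockets have closed hosts.* Then $X\ge j/k-\frac12$, so
$$S\ge s+\frac{1-\theta}2+\frac{\theta j}k-O(Q\lambda)\ge s+\frac j{2k}-O(Q\lambda)\ge k^{-1/2}-O(Q\lambda).$$

*All singles have closed hosts, but some double does not.* Then $X\ge-\frac52$. Pair each of the $Q-1$ singles of that row with a thin bin. By Lemma 5(iii), each pair of bins has total size greater than $1+(j-1)s\ge\frac54$. The remaining medium items have total size at least $(Q+2)(1-\delta)$. So $Y\ge(Q-1)/4$ and $S\ge1$.

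Since $Q\lambda=o(k^{-1/2})$, in each case $S\ge\lambda(4Q+1)$. ∎

An *absorber pair* consists of the bin of an absorber and its companion. The pair is *matched* if the absorber shares its bin with a large item. A small job is *live* if at least one of its class bins is free at the end.

**Lemma 7.** A matched pair has $S\ge0$. If its job is live, it has $S\ge m_i/(2k)$. If its host is closed, it has $S\ge\theta/2$.

*Proof.* Since $ks>G$, the pair has $Y\ge(1-\lambda)m_is$. It also has $X\ge m_i/k$, and $X\ge\frac12$ if the host is closed. In a live job, $ks>g$ by Lemma 3(i), so
$$S\ge\frac{m_i}k\big((1-\lambda)g+\theta\big)\ge\frac{m_i}{2k}. \qquad\blacksquare$$

The next lemma is where the value of $\beta$ matters.

**Lemma 8.** A spill job with $n$ items of total size $v$ satisfies
$$v+n/k-y\ge Q-1\qquad\text{and}\qquad 2n/k-y\ge-1.$$

*Proof.* If $j\le\tau$, then $y=0$ and $v=2Qjs\ge Q(1-\delta)$, so both claims hold.

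Otherwise $n/k\ge Q\beta+y\rho$ and $s\ge(1-O(1/k))/j$. Hence $v-y\ge Q\beta/\rho-O(Q/k)$. The definition of $y$ gives $n/k\ge Q-Q\beta/\rho$. Adding these proves the first claim.

For the second, $2n/k-y\ge2Q\beta-(1-2\rho)y$. This is nonnegative if $y=0$ or $\rho\ge\frac12$. Otherwise it is at least
$$-1+\frac Q{\rho^2}\big(2\rho^2-(1+\beta)\rho+\beta\big).$$
The quadratic is nonnegative because $(1+\beta)^2=8\beta$. ∎

### 5.4 Inputs with ratio close to 2

We prove that, for all sufficiently large $N$,
$$\Delta\ge cN/k-O(\eta),\qquad\text{where }\eta=\frac N{Qk}. \tag{7}$$
Together with (4), this gives the upper bound of Theorem 1.

Since $c<1$, we may assume $\Delta\le N/k$. Then (5) gives
$$S(\text{all})\le\tfrac{1+\theta}2\Delta+\delta N\le N/k+\delta N. \tag{8}$$

Bounded terms are absorbed by taking $N$ large. In particular, we ignore the incomplete block. Partition the other bins into

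- $H$ poor hosts;
- $F$ free bins, of which $F_c$ are class bins;
- $D$ bins that are balanced, belong to regular or half jobs, or are non-poor hosts with a large item and no absorber;
- $E$ bins in absorber pairs and *sponge groups*, where a sponge group is a sponge set together with the $y$ bins of its spill job, if any.

By Lemmas 4 and 6, the $D$ bins have total surplus at least $\lambda D/4$.

At most $kN/(k-2)$ bins were ever free, and each is counted in $F$ or $D$. Hence $E=O(N/m)$, and the number $b$ of complete blocks satisfies
$$bQ\le N/(k-2). \tag{9}$$
Using $2N=\Delta+H+F+D+E$, $H\le N$ and $F\le kN/(k-2)$, we obtain
$$N-H\le D+O(N/m),\qquad N-F\le D+O(N/m). \tag{10}$$

**Lemma 9.** The number $U$ of absorbers waiting at the end is $O(\eta+D/m)$.

*Proof.* A small job that is not live has $B$ bins counted in $D$. So these jobs have at most $D/m$ absorbers in total.

Let $g_0$ be the largest gap of a poor host, or 0 if there is none. Put $\varphi(s)=\min\{1/m,\,3s/g_0\}$, read as $1/m$ when $g_0=0$.

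A live job of size $s$ has $ks>g_0$ by Lemma 3(i). A waiting absorber is never compatible with the large item of a poor host, since whichever came later would have been matched. So every waiting absorber of this job has $3m_is>g_0$, and hence $1/m_i\le\varphi(s)$.

The job has $B/(Qm_i)$ absorbers of index $i$. Summing a geometric series, at most $2B\varphi(s)/Q$ of its absorbers wait. The job has at least $Bk/2$ items, so live jobs contribute at most
$$\frac4{Qk}\sum_{\text{small items}}\varphi(s)$$
to $U$.

Evaluate this sum over the optimal packing. Each of the $H$ optimal bins containing the large item of a poor host contributes at most $3(1+\delta)$. Every other optimal bin contributes at most $k/m$. So live jobs contribute $O(\eta+(N-H)/m)$. Now use (10) and $N/m^2=O(\eta)$. ∎

Every free bin has $S\ge-3/k$. For class bins this follows from Lemmas 3(i) and 4(c). For pioneer bins it follows from Lemmas 5(i) and 4(c). Unmatched pairs have total surplus at least $-2U$. Sponge groups have total surplus at least $-O(bQ)\ge-O(N/k)$.

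Let $S^+$ be the total surplus of the poor hosts, the $D$ bins and the matched pairs. By (8) and Lemma 9,
$$\lambda D/4\le S^+\le O(N/k+D/m).$$
Since $1/m=o(\lambda)$, we conclude that
$$D=O(Nk^{-0.4}),\quad U=O(\eta),\quad S^+=O(N/k),\quad H,F\ge N-O(Nk^{-0.4}). \tag{11}$$

If all pairs of a live job are matched, they have total surplus at least $4B/k$ by Lemma 7. The other live jobs have at most $UB=O(Nk^{-0.2})$ class bins in total. Each free class bin has $S\ge-2/k$. Therefore
$$S(\text{free class bins and all absorber pairs})\ge2F_c/k-O(\eta). \tag{12}$$

Suppose no pioneer bin is free. Then $F_c=F$ and $bQk\le D$, so the sponge groups have surplus at least $-O(\eta)$. By (11) and (12), $S(\text{all})\ge2N/k-O(\eta)$. This contradicts (8).

So some pioneer bin is free. By Lemma 5(i), $g<3\delta$ and $\theta\ge1-6\delta$, and all singles and doubles have closed hosts. Since $S^+=O(N/k)$, Lemmas 6 and 7 show that
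$$\text{there are }O(\eta)\text{ half jobs and }O(N/k)\text{ closed hosts with absorbers.} \tag{13}$$

### 5.5 Proof of (7)

**Case 1: no sponge set is available at the end.**

Consider a complete block. Its free bins have at most $(Q+1)k$ empty places, so by Lemma 4(c) their surplus is at least $-Q-O(1)$. Its sponge set was used by a spill job. By Lemma 8, its sponge group has surplus at least
$$v+n/k-y-2Q\tau/k-O(Q\lambda)\ge Q-\beta Q-O(1).$$
By (9), the free pioneer bins and sponge groups together contribute at least $-\beta N/k-O(\eta)$.

The poor hosts contribute at least $\theta H/k\ge N/k-O(\eta)$. The $D$ bins have nonnegative total surplus, and (12) covers the rest. Thus
$$S(\text{all})\ge(1-\beta)N/k-O(\eta),$$
and (7) follows from the first inequality in (8).

**Case 2: some sponge set is available at the end.**

Here we use different weights. Let $g'<3\delta$ be the largest gap of an open host with a large item, now including hosts with absorbers. Give weight

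- $1+1/k$ to each large item of gap at most $g'$;
- $2/k$ to each other item of size greater than $2g'$;
- $1/k$ to each remaining item.

An item of the first kind shares its optimal bin only with items of the third kind. So every optimal bin has weight at most 2. Define the *excess* of a bin as its weight minus 1. The total excess of the algorithm's bins is then at most $\Delta$.

Every non-small item has weight at least $2/k$. Hence closed hosts have nonnegative excess. So do bins with $k$ items and open hosts with a large item. We now account for all bins.

1. *Poor hosts.* Each has excess at least $1/k$, for a total of at least $N/k-O(\eta)$.

2. *The $D$ bins.* Thin bins are closed by Lemma 5(ii), and the hosts of singles and doubles are closed too. Only the two-item bins of half jobs can have negative excess. By (13), the total is at least $-O(\eta)$.

3. *Free class bins and absorber pairs.* Unmatched pairs contribute at least $-U=-O(\eta)$, and matched pairs have nonnegative excess. A free class bin has excess at least $-2/k$. An open host with an absorber has excess at least $m_i/k$. So a job whose absorbers all lie in open hosts contributes at least $8B/k-2B/k\ge0$. By (11) and (13), there are $O(N/k)$ other small jobs, and they have $O(Nk^{-0.2})$ class bins. The total is at least $-O(\eta)$.

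4. *Free pioneer bins.* By Lemma 3(ii), all but boundedly many free bins of type 1 contain an item of weight $2/k$, and so have nonnegative excess. Bins of type 2 contribute at least $-2$ per block. By (9), the total is at least $-O(\eta)$.

5. *Sponge groups.* An unused sponge set has excess at least $-2Q\tau/k$. A spill job adds $2n/k-y\ge-1$, by Lemma 8. By (9), the total is at least $-\beta N/k-O(\eta)$.

Summing gives $\Delta\ge(1-\beta)N/k-O(\eta)$, which is (7).

Since $Q=\Theta(\log k)$, inequalities (4) and (7) yield
$$R_k\le2-\frac{2\sqrt2-2}{k}+O\Big(\frac1{k\log k}\Big).$$
This completes the proof of Theorem 1. ∎
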